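\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{assumption}[2]
 {\par\medskip\noindent\textbf{Assumption #1} (#2)\textbf{.}\ \itshape}
 {\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Bb}{\bar{\mathbf B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathds 1}
\DeclareMathOperator{\Div}{div}
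\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Hgen}{\textup{(H$_\rho$)}}
\newcommand{\Hunif}{\textup{(H$_\rho^{\mathrm{unif}}$)}}
\newcommand{\Hmom}{\textup{(H$_{\rho,\kappa}^{\mathrm{mom}}$)}}
\newcommand{\Hperc}{\textup{(H$_{\rho,\kappa}^{\mathrm{perc}}$)}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step} #1.}

\title{A short proof of Einstein's effective viscosity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einstein's formula describes to first order how a dilute suspension of rigid particles changes the viscosity of a Stokes fluid. Duerinckx and Gloria proved it for stationary ergodic suspensions, under any of three separation assumptions, with an error controlled by the two-point intensity. We give a short self-contained proof of their theorem. One divergence-free cut-off, acting in a spherical shell, yields both the upper and the lower bound on the energy. No pressure, boundary regularity, Neumann problem, or Voronoi tessellation is needed. Particles that touch or nearly touch are handled by explicit test fields. An example determines the correct exponent in the moment assumption in dimension two.

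\bigskip\noindent
{\sc MSC-class:} 76T20; 76M50; 35R60; 76D07.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{General overview}

\subsection{Historical context}
Einstein~\cite{Einstein} predicted that rigid spheres filling a small volume fraction $\varphi$ of a three-dimensional fluid multiply its viscosity by $1+\frac52\varphi+o(\varphi)$. He added up the contributions of the spheres as if each were alone. This is delicate to justify, because the strain created by one particle in dimension $d$ decays like $|x|^{-d}$, which is not integrable.

Keller, Rubenfeld, and Molyneux~\cite{KRM} obtained variational bounds for suspensions of spheres by enclosing the particles in disjoint concentric balls. Einstein's formula was later proved for periodic arrays~\cite{HM}, for well-separated disordered particles~\cite{NS,HW}, and under milder separation conditions~\cite{GVHo}. Our subject is the theorem of Duerinckx and Gloria~\cite[Theorem~1]{DG}, numbered~2.1 in the published memoir. It covers general stationary ergodic suspensions, allows for contacts, and gives an error bound that is sharp under uniform separation.

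\subsection{Mathematical formulation and objective}
Let $d\ge2$. We work on a probability space with an ergodic measure-preserving action of $\R^d$. A random object is called \emph{stationary} if this action translates it. The particles $I_n$ are connected open sets, each contained in the unit ball around its barycenter $x_n$, and we set $\Ic=\bigcup_nI_n$.

\begin{assumption}{\Hgen}{general conditions, $0<\rho\le1$}
The family $\{I_n\}_n$ is stationary. The particles are disjoint and satisfy the interior and exterior ball conditions with radius~$\rho$.
\end{assumption}

Let $E$ be a symmetric trace-free matrix. A field $\psi\in L^2(\Omega;H^1_\loc(\R^d)^d)$ is \emph{admissible} if $\nabla\psi$ is stationary and
\[\Div\psi=0,\qquad \D\psi=-E~\text{ in $\Ic$},\qquad\E[\D\psi]=0,\]
where $\D$ is the symmetrized gradient. The effective viscosity is the quadratic form
\begin{equation}\label{eq:B}
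E:\Bb E\,:=\,\inf_{\psi\text{ admissible}}\E\big[|\D\psi+E|^2\big]
\,=\,|E|^2+\inf_{\psi\text{ admissible}}\E\big[|\D\psi|^2\big].
\end{equation}
Let $\Vc$ be the space of divergence-free fields $v\in H^1_\loc(\R^d)^d$ with $\nabla v\in L^2(\R^d)$, modulo constants. The energy of a single particle $I$ is
\begin{equation}\label{eq:single}
\Ec(I)\,:=\,\min\Big\{\int_{\R^d}|\D v|^2~:~v\in\Vc,~~\D v=-E\text{ in }I\Big\}.
\end{equation}
The minimizer is the decaying Stokes disturbance created by a force-free and torque-free rigid particle in the flow $Ex$. Einstein's correction is
\begin{equation}\label{eq:B1}
E:\Bb^1E\,:=\,\E\Big[\sum_n\frac{\one_{0\in I_n}}{|I_n|}\,\Ec(I_n)\Big].
\end{equation}
For spheres, the classical explicit solution gives $\Bb^1=\frac{d+2}2\varphi\,\Id$.

As in~\cite{DG}, diluteness is measured by the intensity $\lambda:=\E[\sharp\{n:x_n\in Q\}]$, which we may assume positive, and by the two-point intensity
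\begin{equation}\label{eq:lambda2}
\lambda_2\,:=\,\sup_{y,z\in\R^d}\ell^{-2d}\,\E\Big[\sum_{n\ne m}\one_{y+Q_\ell}(x_n)\one_{z+Q_\ell}(x_m)\Big],
\qquad\ell:=\inf_{n\ne m}|x_n-x_m|_\infty.
\end{equation}
Here $Q_r=[-\frac r2,\frac r2)^d$ and $Q=Q_1$. If $\ell=0$, then $\lambda_2$ is the $L^\infty$ norm of the two-point density.

Our objective is a simpler proof of the estimate of~\cite{DG} on $\Bb-(\Id+\Bb^1)$, stated as Theorem~\ref{th:main} below. The higher-order cluster expansions of~\cite{DG} are separate results and are not discussed here.

\subsection{Roadmap to the main result}
The proof in~\cite{DG}, also outlined in~\cite{DGsurvey}, places $\Bb$ between averages of Dirichlet and Neumann energies on Voronoi cells. These energies are compared through boundary integrals of the stress. This requires auxiliary Stokes problems, pressure and trace estimates, and regularity up to the particle boundary. The test fields for close particles are imported from~\cite{D,DGperc}. A later variant for conductivities of finite contrast~\cite{DGCM} avoids the Neumann problem, but keeps the Voronoi cells and needs a mean-value property across the inclusions.

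We keep the variational viewpoint and the nearest-neighbor count of~\cite{DG}, and we use disjoint balls as in~\cite{KRM}. The main simplification concerns the lower bound. We cut off an \emph{arbitrary competitor} in a spherical shell and test the whole-space single-particle equation with the result. Young's inequality then bounds the loss by the energy of the single-particle solution in that shell, see~\eqref{eq:key}. The same cut-off gives the upper bound and, by duality, the decay of the shell energy. The boundary of the particle plays no role in any of these steps.

Some further ingredients have precedents. Cutting off the single-particle solution and proving decay by duality both appear in~\cite[Section~2.5 and Appendix~A]{DG}. For close particles we cut off a vector potential that vanishes at the contact point, an idea taken from~\cite{D}; see also~\cite{GVHi}. All these steps are proved below. We only quote the following classical facts.
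\begin{enumerate}[\quad$\bullet$]
\item \emph{Korn's inequality}~\cite[Chapter~I]{OSY}. On a bounded connected Lipschitz domain $S$, we have $\|v-\Pi v\|_{H^1(S)}\le C_S\|\D v\|_{L^2(S)}$, where $\Pi$ is the $L^2(S)$-projection onto rigid motions.
\item \emph{Bogovskii's theorem}~\cite[Section~III.3]{Galdi}. On such a domain, the divergence has a bounded linear right inverse from $\{f\in L^2(S):\int_Sf=0\}$ to $H^1_0(S)^d$.
\item \emph{Interior estimate.} If $f\in L^2(B_R)$ and $\triangle^2f=0$ in $B_R$, then we have $\sup_{B_{R/2}}|f|\le C_dR^{-d/2}\|f\|_{L^2(B_R)}$.
\item \emph{Ergodic theorem}~\cite[Section~12.2]{DVJ}. For stationary marks $a_n\in[0,\infty]$ attached to the particles, $R^{-d}\sum_{x_n\in Q_R}a_n\to\E[\sum_{x_n\in Q}a_n]$ almost surely as $R\uparrow\infty$.
\end{enumerate}
The first two are only used on one fixed spherical shell.

\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
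\item $B_r(x)$ is the open ball, $B_r=B_r(0)$, and $S_r:=B_r\setminus\overline{B_{r/2}}$. We write $\|\cdot\|_U$ for the $L^2(U)$ norm. Fields in $H^1_0$ are extended by zero.
\item For a matrix field, $(\Div A)_i=\partial_jA_{ij}$, with summation over repeated indices.
\item The constants $C$, and those implicit in $\lesssim,\gtrsim,\simeq$, depend only on $d$ and $\rho$. We set $a\wedge b=\min\{a,b\}$.
\end{enumerate}

\section{Einstein's formula}

\subsection{Main result}
Chains of touching particles can make~\eqref{eq:B} infinite. Each of the following three assumptions rules this out.

\begin{assumption}{\Hunif}{uniform separation}
The sets $I_n+B_\rho$ are pairwise disjoint.
\end{assumption}

\begin{assumption}{\Hmom}{moment condition, $\kappa>1$}
There are stationary marks $\rho_n\ge0$ with the following two properties.
\begin{enumerate}[\quad$\bullet$]
\item Whenever a ball $U$ of radius $\rho$ meets $I_n$ and another particle $I_m$, there are Euclidean coordinates $(x',x_d)$, with origin within distance $2/\rho$ of $U$, and a number $|a|\le1/\rho$, such that
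\begin{equation}\label{eq:contact}
I_n\cap U\subset\{x_d-a|x'|^2\le0\},\qquad
I_m\cap U\subset\{x_d-a|x'|^2\ge\rho_n+\rho|x'|^2\}.
\end{equation}
\item For some $\Kc_\kappa<\infty$, almost surely,
\[\limsup_{R\uparrow\infty}\frac{\sum_{n:I_n\subset Q_R}\mu(\rho_n)^\kappa}{\sharp\{n:I_n\subset Q_R\}}\le\Kc_\kappa^\kappa,
\qquad
\mu(t):=\begin{cases}
t^{-5/2},&d=2,\\
t^{-(5-d)/2},&d=3,4,\\
\log(2+\frac1t),&d=5,\\
1,&d>5.
\end{cases}\]
\end{enumerate}
\end{assumption}

A \emph{cluster} is the union of the particles lying in one connected component of $\Ic+B_\rho$.

\begin{assumption}{\Hperc}{cluster condition, $\kappa>1$}
For some $\Kc_\kappa<\infty$, the clusters $J$ satisfy almost surely
\[\limsup_{R\uparrow\infty}\frac{\sum_{J:J\cap Q_R\ne\varnothing}\diam(J)^{4\kappa+d}}{\sharp\{J:J\cap Q_R\ne\varnothing\}}\le\Kc_\kappa^\kappa.\]
\end{assumption}

\begin{theor}[Einstein's formula, after~\cite{DG}]\label{th:main}
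Assume \Hgen{} and one of \Hunif, \Hmom, \Hperc. Then $|\Bb^1|\simeq\lambda$ and
\begin{equation}\label{eq:main}
|\Bb-(\Id+\Bb^1)|\,\lesssim\,\lambda_2\log\Big(2+\frac{\lambda}{\lambda_2(1+\ell)^d}\Big)
+\Kc_\kappa\,\lambda_2^{1-\frac1\kappa}\lambda^{\frac1\kappa},
\end{equation}
where the last term is omitted under \Hunif. In particular, for fixed $\rho,\kappa,\Kc_\kappa$, the error is $o(\lambda)$ whenever $\lambda_2=o(\lambda)$.
\end{theor}

We compare this statement with the one in~\cite{DG}.
\begin{enumerate}[---]
\item \emph{Error bound.} The factor $(1+\ell)^d$ is a refinement found in the published memoir. Dropping it gives the bound with $\log(2+\lambda/\lambda_2)$.
\smallskip
\item \emph{Clusters.} In~\cite{DG} the exponent is $p_0\kappa+d$ with $p_0$ large enough. Since $\diam(J)\ge2\rho$, that condition with any $p_0\ge4$ implies ours, with $\Kc_\kappa$ multiplied by $(2\rho)^{4-p_0}$.
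\smallskip
\item \emph{Contacts.} In~\cite{DG}, close particles are locally contained in two disjoint balls of bounded radius, say at most $1/\rho$, at distance at least $2\rho_n$. In suitable coordinates these balls lie in $\{x_d\le-\frac\rho2|x'|^2\}$ and $\{x_d\ge2\rho_n+\frac\rho2|x'|^2\}$, which gives~\eqref{eq:contact} with $a=-\frac\rho2$. We allow other values of $a$ to include the parabolic layers used in~\cite{D}, to which~\cite{DG} refers.
\smallskip
\item \emph{Dimension two.} The arXiv version of~\cite{DG} uses the weight $t^{-(5-d)/2}$ for all $d<5$. For $d=2$ the theorem is false with that weight. Appendix~\ref{app} shows that our exponent $\frac52$ is the smallest possible.
\end{enumerate}

\subsection{Variational approach}
From now on $|E|=1$. Set
\[r_n:=\tfrac12\min_{m:m\ne n}|x_n-x_m|.\]
We call $I_n$ \emph{isolated} if $r_n\ge2$, and \emph{crowded} otherwise. The balls $B_{r_n}(x_n)$ are pairwise disjoint. If $I_n$ is isolated, then $B_{r_n}(x_n)$ is also disjoint from $B_2(x_m)$ for every $m\ne n$.

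The first lemma, proved in Section~\ref{sec:isolated}, is the core of the argument.

\begin{lem}[Isolated particles]\label{lem:isolated}
Let $I\subset B_1$ be open and let $r\ge2$. Then $|I|\le\Ec(I)\le C$, and the following hold with $C$ depending only on $d$.
\begin{enumerate}[(i)]
\item Some divergence-free $u\in H^1_0(B_r)^d$ with $\D u=-E$ in $I$ satisfies
\[\|\D u\|_{B_r}^2\le\Ec(I)+Cr^{-d}.\]
\item Every divergence-free $v\in H^1(B_r)^d$ with $\D v=-E$ in $I$ satisfies
\[\|\D v\|_{B_r}^2\ge\Ec(I)-Cr^{-d}.\]
\end{enumerate}
\end{lem}

To sum over the particles, we write $\langle a_n\rangle:=\E[\sum_{x_n\in Q}a_n]$ for stationary marks $a_n$, so that $\langle1\rangle=\lambda$. For a stationary family of functions $f_n\ge0$ attached to the particles, we have the usual mass transport identity
\begin{equation}\label{eq:transport}
\E\Big[\sum_nf_n(0)\Big]=\Big\langle\int_{\R^d}f_n\Big\rangle.
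\end{equation}
Indeed, the left-hand side equals $\sum_{z\in\Z^d}\E[\sum_{x_n\in Q+z}\int_Qf_n]$, and translation by $-z$ turns the term of index $z$ into $\E[\sum_{x_n\in Q}\int_{Q-z}f_n]$.

Crowded particles are rare, so a rough test field suffices for them. Let $J_n$ be the cluster containing $I_n$, and set
\[m_n:=\begin{cases}
0&\text{under \Hunif},\\
\mu(\rho_n)&\text{under \Hmom},\\
\diam(J_n)^4&\text{under \Hperc}.
\end{cases}\]
By assumption, these marks are almost surely finite. The next lemma is proved in Section~\ref{sec:crowded}.

\begin{lem}[Crowded particles]\label{lem:crowded}
There is a stationary divergence-free field $w\in H^1_\loc(\R^d)^d$ that vanishes outside $\bigcup_{n:r_n<2}B_2(x_n)$, satisfies $\D w=-E$ in every crowded particle, and obeys
\[\E\big[|\nabla w|^2\big]\lesssim\big\langle(1+m_n)\one_{r_n<2}\big\rangle.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
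By~\eqref{eq:B1} and~\eqref{eq:transport}, we have $E:\Bb^1E=\langle\Ec(I_n)\rangle$. Since $|B_\rho|\le\Ec(I_n)\le C$, this gives $|\Bb^1|\simeq\lambda$. Set
\[X:=\langle1\wedge r_n^{-d}\rangle,\qquad Y:=\langle m_n\one_{r_n<2}\rangle.\]
We first bound $X$ and $Y$ by the two terms in~\eqref{eq:main}, and we then prove
\begin{equation}\label{eq:two-sided}
-CX\,\le\,E:(\Bb-\Id-\Bb^1)E\,\le\,C(X+Y).
\end{equation}
The theorem follows by taking the supremum over $|E|=1$.

\step{1} Estimates on $X$ and $Y$.\\
We claim that for all $t>0$,
\begin{equation}\label{eq:count}
\langle\one_{r_n\le t}\rangle\,\lesssim\,\big((\lambda_2t^d)\wedge\lambda\big)\one_{t\ge\ell/2}.
\end{equation}
As $r_n\ge\ell/2$ and $\langle1\rangle=\lambda$, only the bound by $\lambda_2t^d$ for $t\ge\ell/2$ needs a proof. If $\ell>0$, we cover $Q_{7t}$ by at most $C(t/\ell)^d$ cubes of side $\ell$ and get from~\eqref{eq:lambda2}
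\[\langle\one_{r_n\le t}\rangle=\ell^{-d}\,\E\Big[\sum_{x_n\in Q_\ell}\one_{r_n\le t}\Big]
\le\ell^{-d}\,\E\Big[\sum_{n\ne m}\one_{Q_\ell}(x_n)\one_{Q_{7t}}(x_m)\Big]\lesssim\lambda_2t^d.\]
If $\ell=0$, we integrate the two-point density over $\{x\in Q,\,|x-y|\le2t\}$ instead. This proves~\eqref{eq:count}. With $s_0:=\max\{1,\ell/2\}^d\simeq(1+\ell)^d$, we deduce
\[X=\int_1^\infty\langle\one_{r_n^d\le s}\rangle\frac{ds}{s^2}
\lesssim\int_{s_0}^\infty\big((\lambda_2s)\wedge\lambda\big)\frac{ds}{s^2}
\lesssim\lambda_2\log\Big(2+\frac\lambda{\lambda_2(1+\ell)^d}\Big).\]

Under \Hunif{} we have $Y=0$. In the other two cases, the ergodic theorem gives $\langle m_n^\kappa\rangle\le C\lambda\Kc_\kappa^\kappa$. This is immediate under \Hmom. Under \Hperc, a cluster $J$ contains at most $(\diam(J)/\rho)^d$ particles, so that
\[\sum_{x_n\in Q_{R-2}}m_n^\kappa\,\le\,\rho^{-d}\sum_{J:J\cap Q_R\ne\varnothing}\diam(J)^{4\kappa+d},\]
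and the last sum has at most $\sharp\{n:x_n\in Q_{R+2}\}=(\lambda+o(1))R^d$ terms. H\"older's inequality and~\eqref{eq:count} now yield
\[Y\le\langle m_n^\kappa\rangle^{\frac1\kappa}\langle\one_{r_n<2}\rangle^{1-\frac1\kappa}
\lesssim\Kc_\kappa\lambda^{\frac1\kappa}\lambda_2^{1-\frac1\kappa}.\]

\step{2} Lower bound in~\eqref{eq:two-sided}.\\
Let $\psi$ be admissible. We only keep its energy in the disjoint balls around isolated particles. By~\eqref{eq:transport} and Lemma~\ref{lem:isolated}(ii),
\[\E\big[|\D\psi|^2\big]\ge\Big\langle\one_{r_n\ge2}\int_{B_{r_n}(x_n)}|\D\psi|^2\Big\rangle
\ge\big\langle\one_{r_n\ge2}\big(\Ec(I_n)-Cr_n^{-d}\big)\big\rangle\ge\langle\Ec(I_n)\rangle-CX.\]
The last inequality uses $\Ec(I_n)\le C$ and $\langle\one_{r_n<2}\rangle\le2^dX$.

\step{3} Upper bound in~\eqref{eq:two-sided}.\\
For each isolated particle, let $u_n\in H^1_0(B_{r_n}(x_n))^d$ be the field constructed in Lemma~\ref{lem:isolated}(i), and set
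\[\psi:=w+\sum_{n:r_n\ge2}u_n.\]
The sum is locally finite and its terms live on disjoint sets. Hence $\psi$ is stationary and divergence-free, and $\D\psi=-E$ in $\Ic$. By~\eqref{eq:transport} and the two lemmas,
\[\E\big[|\D\psi|^2\big]\le\E\big[|\nabla w|^2\big]+\big\langle\one_{r_n\ge2}\big(\Ec(I_n)+Cr_n^{-d}\big)\big\rangle
\le\langle\Ec(I_n)\rangle+C(X+Y).\]
It remains to check admissibility. Since $\int|\nabla u_n|^2=2\int|\D u_n|^2$, we also have $\E[|\nabla\psi|^2]<\infty$. Truncating a component $\psi_i$ at the levels $\pm N$ gives a bounded stationary field, whose expectation is constant in space. Thus $\E[\one_{|\psi_i|<N}\nabla\psi_i]=0$, and $N\uparrow\infty$ gives $\E[\nabla\psi]=0$. After subtracting its average on $B_1$, the field $\psi$ belongs to $L^2(\Omega;H^1_\loc(\R^d)^d)$ by Poincar\'e's inequality, and is therefore admissible.
\end{proof}

\subsection{Preliminary lemma}
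We use the following standard cut-off. Its cost depends only on the energy in the shell, with a constant independent of the radius.

\begin{lem}[Cut-off in a shell]\label{lem:cut}
For each $r>0$ there is a linear map $T_r$, taking divergence-free fields in $H^1(B_r)^d$ to divergence-free fields in $H^1_0(B_r)^d$, such that
\[\D T_rv=\D v\quad\text{in $B_{r/2}$},\qquad\|\D T_rv\|_{S_r}\le C_0\|\D v\|_{S_r},\]
where $C_0$ depends only on $d$.
\end{lem}

\begin{proof}
By scaling, take $r=1$. By Korn's inequality on $S_1$, the divergence-free field $\tilde v:=v-\Pi v$ satisfies $\|\tilde v\|_{H^1(S_1)}\lesssim\|\D v\|_{S_1}$. Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. The function $\Div(\eta\tilde v)=\nabla\eta\cdot\tilde v$ vanishes outside $S_1$ and has integral zero. Bogovskii's theorem gives $b\in H^1_0(S_1)^d$ with $\Div b=\Div(\eta\tilde v)$ and $\|\nabla b\|_{S_1}\lesssim\|\tilde v\|_{S_1}$. Set $T_1v:=\eta\tilde v-b$.
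\end{proof}

\subsection{Proof of Lemma~\ref{lem:isolated}}\label{sec:isolated}
By Plancherel's identity, $\int|\nabla v|^2=2\int|\D v|^2$ on $\Vc$, so $\Vc$ is a Hilbert space for the product $\int\D u:\D v$. The field $-T_2(Ex)$ is a competitor in~\eqref{eq:single}. Hence there is a unique minimizer $\psi$, its energy $\Ec:=\Ec(I)$ satisfies $|I|\le\Ec\le C$, and
\begin{equation}\label{eq:EL}
\int_{\R^d}\D\psi:\D\phi=0\qquad\text{for all $\phi\in\Vc$ with $\D\phi=0$ in $I$}.
\end{equation}
Set $\e:=\|\D\psi\|_{S_r}$, and note that $I\subset B_{r/2}$.

\step{1} Proof of (i) and (ii) with error $C_0^2\e^2$.\\
For (i), take $u:=T_r\psi$. Then $\|\D u\|_{B_r}^2\le\Ec+C_0^2\e^2$. For (ii), test~\eqref{eq:EL} with $\phi=T_rv-\psi$:
\begin{equation}\label{eq:key}
\Ec=\int_{\R^d}\D\psi:\D T_rv
\le\Ec^{\frac12}\|\D v\|_{B_{r/2}}+C_0\e\|\D v\|_{S_r}
\le\tfrac12\big(\Ec+C_0^2\e^2+\|\D v\|_{B_r}^2\big).
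\end{equation}
This reads $\|\D v\|_{B_r}^2\ge\Ec-C_0^2\e^2$.

\step{2} Proof that $\e\lesssim r^{-d/2}$.\\
As $\e^2\le\Ec\le C$, we may assume $r\ge8$. By the Riesz representation theorem, there is $f\in\Vc$ with $\|\D f\|_{\R^d}\le\e$ and
\begin{equation}\label{eq:dual}
\int_{\R^d}\D f:\D\phi=\int_{S_r}\D\psi:\D\phi\qquad\text{for all $\phi\in\Vc$}.
\end{equation}
For $\xi\in C_c^\infty(B_{r/2})^d$, choose $\phi=\triangle\xi-\nabla\Div\xi$. Since $\Div f=0$, we get $\int f\cdot\triangle^2\xi=0$. So $\D f$ is biharmonic in $B_{r/2}$, and the interior estimate gives $\|\D f\|_{B_2}\lesssim r^{-d/2}\e$. We now use~\eqref{eq:dual} with $\phi=\psi$, and then~\eqref{eq:EL} with $\phi=f-T_2f$:
\[\e^2=\int_{\R^d}\D f:\D\psi=\int_{\R^d}\D T_2f:\D\psi\lesssim\|\D f\|_{B_2}\lesssim r^{-d/2}\e.\]
This concludes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:crowded}}\label{sec:crowded}
The divergence of a skew-symmetric matrix field is always divergence-free. As $E$ is trace-free, the skew-symmetric field
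\[A(x):=\tfrac1d\big(x\otimes Ex-Ex\otimes x\big)\qquad\text{satisfies}\qquad\Div A=-Ex.\]
We obtain $w$ by cutting off translates of $A$.

\step{1} Case of \Hunif{} or \Hperc.\\
If $I_n+B_\rho$ meets $I_m+B_\rho$ for some $m\ne n$, then $|x_n-x_m|<4$ and both particles are crowded. The union of the crowded particles is therefore a union of clusters. For each such cluster $J$, with barycenter $c_J$, let $\chi_J$ be the convolution of $\one_{J+B_{\rho/2}}$ with a fixed mollifier supported in $B_{\rho/4}$. Set
\[w:=\sum_J\Div\big(\chi_J\,A(\cdot-c_J)\big).\]
The terms are supported in the disjoint sets $J+B_\rho$. On $J$ we have $\chi_J=1$, hence $\D w=-E$. On $J+B_\rho$ we have $|\nabla w|\lesssim1+\diam(J)^2$, because $A$ is quadratic. Under \Hunif, clusters are single particles and $\diam(J)\le2$. In both cases,
\[|\nabla w|^2\lesssim\sum_{n:r_n<2}(1+m_n)\one_{B_2(x_n)},\]
and~\eqref{eq:transport} gives the claim.

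\step{2} Case of \Hmom: reduction to one contact.\\
It suffices to find, for each $n$, a divergence-free $w_n\in H^1_0(B_2(x_n))^d$ such that
\begin{equation}\label{eq:wn}
w_n=-E(x-x_n)~\text{ in $I_n$},\qquad w_n=0~\text{ in $\Ic\setminus I_n$},\qquad\int|\nabla w_n|^2\lesssim1+\mu(\rho_n).
\end{equation}
Indeed, choosing the unique such field of least energy makes the family $\{w_n\}_n$ stationary. By volume comparison, a point lies in at most $(3/\rho)^d$ of the balls $B_2(x_n)$. So $w:=\sum_{n:r_n<2}w_n$ satisfies $|\nabla w|^2\lesssim\sum_{n:r_n<2}|\nabla w_n|^2$, and we conclude by~\eqref{eq:transport}.

To construct $w_n$, we may replace $\rho_n$ by $\rho_n\wedge1$. Set $\delta:=\rho/20$ and fix a smooth lattice partition of unity whose supports have diameter at most $\delta$. At most $C$ of these supports meet $I_n$. Let $\theta$ be one of the corresponding functions, pick $y\in I_n\cap\supp\theta$, and set
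\[U:=B_{2\delta}(y)\subset B_2(x_n),\qquad F:=\theta A(\cdot-x_n).\]
We shall find a divergence-free $u\in H^1_0(U)^d$ with
\begin{equation}\label{eq:piece}
u=\Div F~\text{ in $I_n$},\qquad u=0~\text{ in $\Ic\setminus I_n$},\qquad\int|\nabla u|^2\lesssim1+\mu(\rho_n).
\end{equation}
Summing over $\theta$ then gives~\eqref{eq:wn}.

If $U$ meets no other particle, take $u=\Div F$. Otherwise it meets exactly one other particle $I_m$. Indeed, if $U$ met three particles, it would meet their boundaries. The interior ball condition would then give three points of $B_{1.1\rho}(y)$ at mutual distances at least $2\rho$, which is impossible as $1.1\sqrt3<2$. From now on we use the coordinates of~\eqref{eq:contact}, in which $|x|\lesssim1$ on $U$.

\step{3} Proof of~\eqref{eq:piece}.\\
Let first $d\ge3$. We modify $F$, without changing its divergence, so that it vanishes at the origin. With $M:=F(0)$ and a fixed $\eta\in C^\infty_c(B_\delta)$ equal to $1$ near $0$, set
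\[G_{ij}:=F_{ij}-\tfrac1{d-2}\,\partial_k\big(\eta\,P_{ijk}\big),\qquad P_{ijk}:=M_{ij}x_k+M_{jk}x_i+M_{ki}x_j.\]
The tensor $P$ is totally antisymmetric and $\partial_kP_{ijk}=(d-2)M_{ij}$. Hence $G$ is skew-symmetric, $\Div G=\Div F$, $G(0)=0$, and $\|G\|_{C^2}\lesssim1$. Moreover $G$ has compact support in $U$, since $M=0$ unless the origin lies in $\supp\theta$.

Fix a smooth function $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$, and set
\[g(x'):=\rho_n+\rho|x'|^2,\qquad\chi(x):=\zeta\Big(\frac{x_d-a|x'|^2}{g(x')}\Big),\qquad u:=\Div(\chi G).\]
By~\eqref{eq:contact}, $\chi=1$ in $I_n\cap U$ and $\chi=0$ in $I_m\cap U$. This gives the two identities in~\eqref{eq:piece}. Outside the layer $\{0<x_d-a|x'|^2<g\}$ we have $|\nabla u|\lesssim1$. In the part of $U$ inside the layer,
\[|\nabla\chi|\lesssim g^{-1},\qquad|\nabla^2\chi|\lesssim g^{-2},\qquad|G|\lesssim|x|\lesssim g^{1/2},\]
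so that $|\nabla u|^2\lesssim g^{-3}$. The layer has height $g$, and therefore
\[\int|\nabla u|^2\lesssim1+\int_{|x'|\le C}\frac{dx'}{(\rho_n+\rho|x'|^2)^2}\lesssim1+\mu(\rho_n).\]
The case $\rho_n=0$ only occurs for $d>5$. Then $\chi G$ extends smoothly to $\R^d\setminus\{0\}$ and the same bounds hold. Since a point is removable for Sobolev functions, we still have $u\in H^1_0(U)^d$.

For $d=2$ we take $G:=F$. The bound $|G|\lesssim1$ gives $|\nabla u|^2\lesssim g^{-4}$ in the layer, and thus $\int|\nabla u|^2\lesssim1+\int_\R g^{-3}dx'\lesssim\rho_n^{-5/2}$.\qed

\appendix
\section{The moment condition in dimension two}\label{app}
This appendix is not used in the proof of Theorem~\ref{th:main}. It shows that the exponent $\frac52$ in \Hmom{} cannot be lowered when $d=2$. The special role of the plane is noted in~\cite[Remark~3.4]{D}. The mechanism is a flux forced through a narrow neck, as studied in~\cite{BGN}.

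\begin{prop}
Let $d=2$ and let $h>0$ be small. Place disks of radius $\frac1{\sqrt2}-\frac14-h$ at the points of $\Z^2$ and disks of radius $\frac14$ at the points of $\Z^2+(\frac12,\frac12)$, and apply a uniform random shift. Then $|\Bb|\gtrsim h^{-5/2}$.
\end{prop}

These suspensions satisfy \Hgen{} and~\eqref{eq:contact} with a fixed $\rho$ and with $\rho_n=h/2$, and they have $\lambda\simeq\lambda_2\simeq1$. If~\eqref{eq:main} held with the weight $\mu(t)=t^{-\alpha}$, it would give $|\Bb|\lesssim1+h^{-\alpha}$. Hence $\alpha\ge\frac52$.

\begin{proof}
Take $E=\operatorname{diag}(1,-1)$. Problem~\eqref{eq:B} is here the periodic cell problem. Let $\psi$ be its unique minimizer with mean zero. By uniqueness, $\psi$ commutes with the reflections in the coordinate axes. With periodicity, this gives $\psi_i=0$ on the lines $\{x_i\in\frac12\Z\}$. Two such lines cross at the center $c$ of each disk, so the rigid motion $u:=\psi+Ex$ equals the constant $Ec$ on that disk.

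Consider the triangle with vertices $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$. The outflow of $u$ is $0$ through the horizontal side and $\frac14$ through the vertical side. The inflow through the diagonal side is therefore $\frac14$. The large disk contributes $0$ to this inflow and the small disk contributes $\frac1{4\sqrt2}$. The segment of length $h$ between them thus carries the flux $q=\frac14(1-\frac1{\sqrt2})>0$.

For $|t|\le\sqrt h$, let $\Sigma_t$ be the parallel segment joining the two disks at signed distance $t$ from the diagonal. Its length is $O(h)$. As $u$ is divergence-free and bounded on the two disks, $\Sigma_t$ carries the flux $q+O(\sqrt h)$. Since $u$ vanishes at one end of $\Sigma_t$, we get for almost every such $t$,
\[1\lesssim\Big(\int_{\Sigma_t}|u|\Big)^2\lesssim h^3\int_{\Sigma_t}|\nabla u|^2.\]
Integrating in $t$ gives $\int_{[0,1]^2}|\nabla u|^2\gtrsim h^{-5/2}$. The claim follows, since $\int|\nabla\psi|^2=2\int|\D\psi|^2$ over a period.
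\end{proof}

\end{document}
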